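\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{setup}[subsubsection]{Setup}
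\numberwithin{equation}{section}

\title{The optimal shift in the uniform approximation of valuation ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniform approximation of valuation ideals, with an explicit and optimal shift, for all valuations of finite log discrepancy centered on a regular variety over a perfect field. For centers of codimension two we prove the converse, and compute the least shift of every valuation. In every higher codimension we show that the converse is false: there are valuations of infinite log discrepancy whose shift is arbitrarily close to the smallest possible value.
\end{abstract}

\maketitle

Let $X$ be a regular variety over a perfect field $k$, and let $\nu$ be a nontrivial real-valued valuation of its function field, centered at a point with local ring $(R,\fm)$ of dimension $n$. For $m\in\mathbb R$ we consider the ideals
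$$\fa_m=\{f\in R:\nu(f)\ge m\}$$
and the corresponding ideal sheaves $\fa_m(X)\subseteq \cO_X$. Call $e\geq 0$ a \emph{shift} for $\nu$ if
\begin{equation}\label{UA}
\fa_m^\ell\subseteq\fa_{\ell m}\subseteq \fa_{m-e}^{\ell}\qquad\text{for all } m\in\mathbb R_{\ge0},\ \ell\in\mathbb N,
\end{equation}
and let $e(\nu)\in[0,\infty]$ be the infimum of all shifts. Every Abhyankar valuation has a shift. This was proved by Ein, Lazarsfeld and Smith in characteristic $0$ \cite{ELS03}, and by Datta in prime characteristic \cite[Theorem A]{Dat17}. Both papers give non-Abhyankar valuations without one.

This paper asks which valuations have a shift, and how small it can be. The answers involve the \emph{log discrepancy} $A(\nu)\in(0,\infty]$, which is finite for all Abhyankar valuations and for many others (Section \ref{sec-logdisc}).

\begin{mainthm}\label{thmA}
Suppose $A(\nu)<\infty$. Let $x_1,\dots,x_n$ be a regular system of parameters of $R$ with $\nu(x_1)\le\dots\le\nu(x_n)$, and put $e=A(\nu)-\nu(x_1\cdots x_{n-1})$. Then for all $m_1,\dots,m_\ell\in\mathbb R_{\ge0}$,
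$$\fa_{m_1+\dots+m_\ell}\subseteq\prod_{j=1}^\ell\fa_{m_j-e}\qquad\text{and}\qquad \fa_{m_1+\dots+m_\ell}(X)\subseteq\prod_{j=1}^\ell\fa_{m_j-A(\nu)}(X).$$
In particular, $e(\nu)\le A(\nu)-\nu(x_1\cdots x_{n-1})\le A(\nu)-(n-1)\nu(\fm)$.
\end{mainthm}

When the center is a closed point, the first inclusion also holds on $X$, since the ideal sheaves are trivial elsewhere. The closest earlier result is Blum's \cite[\S3]{Blu18}: in characteristic $0$, the number $\lceil A(\nu)\rceil$ is a shift whenever it is finite. Blum also treats klt varieties, at the cost of a Jacobian factor, and Datta has treated Abhyankar valuations in mixed characteristic \cite[Theorem A.16]{BMP24}. The second inclusion in Theorem \ref{thmA} is a characteristic-free form of Blum's bound. The first is sharper in every characteristic, and its constant equals $e(\nu)$ for all monomial valuations (Subsection \ref{examples}). In codimension two, it equals $e(\nu)$ for \emph{every} valuation.

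\begin{mainthm}\label{thmB}
If $n=2$, then $e(\nu)=A(\nu)-\nu(\fm)$. In particular, the valuation ideals of $\nu$ are uniformly approximated, on $R$ or on $X$, if and only if $A(\nu)<\infty$.
\end{mainthm}

It is natural to expect that finite log discrepancy characterizes uniform approximation in all dimensions. We show that it does not. Normalize $\nu$ so that $\nu(\fm)=1$. Theorem \ref{thmA} and Corollary \ref{corE} below give $1\le e(\nu)\le A(\nu)-n+1$, and for $n\geq3$ neither bound can be improved.

\begin{mainthm}\label{thmC}
Let $n\ge3$ and $A\in(n,\infty]$. Consider the non-Abhyankar valuations $\nu$ centered at the origin of $\mathbb A^n_k$ with $\nu(\fm)=1$ and $A(\nu)=A$. Their optimal shifts $e(\nu)$ are dense in the interval $(1,A-n+1)$. In particular, for every $\eta>0$ there is such a valuation with
$$A(\nu)=\infty\qquad\text{and}\qquad e(\nu)<1+\eta.$$
\end{mainthm}

The proofs in \cite{ELS03,Dat17} use the asymptotic multiplier or test ideals $\tau_m$ of the family $\fa_\bullet$. They find $r\ne0$ with $r\tau_m\subseteq\fa_m$ for all $m$ (see \cite[Theorem B]{Dat17}), and take $e=\nu(r)$. We can say exactly how far this method reaches.

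\begin{mainthm}\label{thmD}
We have $\bigcap_{m\ge0}(\fa_m:\tau_m)=\fa_{A(\nu)}$, where $\fa_\infty=(0)$.
\end{mainthm}

So the method never gives a shift below $A(\nu)$, and it gives none at all for the valuations of infinite log discrepancy in Theorem \ref{thmC}. Finally, as in \cite{ELS03,Dat17}, uniform approximation implies an inequality of Izumi type.

\begin{maincor}\label{corE}
If $e(\nu)<\infty$, then for every real-valued valuation $w$ with the same center as $\nu$, and every nonzero $f\in R$,
$$\nu(f)\le e(\nu)\ord_\fm(f)\le\frac{e(\nu)}{w(\fm)}\,w(f).$$
If $A(\nu)<\infty$, this holds with $e(\nu)$ replaced by $A(\nu)-(n-1)\nu(\fm)$.
\end{maincor}

The new ingredient in Theorem \ref{thmA} is a form of subadditivity that retains a monomial factor, which we then distribute among the $\ell$ ideals. For Theorem \ref{thmB} we study polynomials of given degree and largest value, which are a non-Archimedean analogue of Chebyshev polynomials. The statement parallels the relation between bounded Widom factors and the Parreau--Widom condition \cite{CSYZ19}. The valuations in Theorem \ref{thmC} are overweight deformations, in the sense of Teissier \cite{Tei14}, of infinite complete intersections. We choose the equations so that their monomials can be cut at almost any prescribed weight.

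\medskip
\noindent\textbf{Structure of the paper:} After fixing notation in Section \ref{sec-conv}, we discuss log discrepancies in Section \ref{sec-logdisc}, and test and multiplier ideals in Section \ref{sec-test}. Theorems \ref{thmA} and \ref{thmD} and Corollary \ref{corE} are proved in Section \ref{sec-A}, Theorem \ref{thmB} in Section \ref{sec-B}, and Theorem \ref{thmC} in Section \ref{sec-C}. We end with examples and one question that we leave open.

\section{Conventions}\label{sec-conv}

The field $k$ is perfect, of any characteristic, so $X$ is smooth over $k$. We write $K$ for its function field, $N=\dim X$, and $\mathbb N=\{1,2,\dots\}$. Valuations are real-valued and trivial on $k$. For an ideal $\fb$, the least value of an element of $\fb$ is $\nu(\fb)$. For a subring $S\subseteq R$ we put $\fa_m(S)=\fa_m\cap S$; this is the unit ideal when $m\le0$.

Each $\fa_m$ contains a power of $\fm$, so $R/\fa_m$ has finite length. Hence
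\begin{equation}\label{discrete}
\nu(R\setminus\{0\})\ \text{has only finitely many elements below any given bound.}
\end{equation}
In particular $\fa_{m-\eta}=\fa_m$ for small $\eta>0$, and $e(\nu)$ is itself a shift when it is finite.

\emph{Coordinates} on a local ring $S$ of $X$ are elements $z_1,\dots,z_N$ consisting of a regular system of parameters, followed by lifts of a separating transcendence basis of the residue field over $k$. The $dz_i$ then form a basis of $\Omega_{S/k}$. We put $dz=dz_1\wedge\dots\wedge dz_N$, use multi-index notation $z^\alpha$, and write $\mathbf 1=(1,\dots,1)$. If $k$ has characteristic $p>0$ and $q$ is a power of $p$, the $z^\alpha$ with $0\le\alpha_i<q$ form a basis of $S$ over $S^q$.

\section{Log discrepancies}\label{sec-logdisc}

\subsection{Definition by Jacobians}
Choose coordinates $z$ on $R$. For $y=(y_1,\dots,y_N)$ in $(K^\times)^N$, define $J(y)\in K$ by $dy_1\wedge\dots\wedge dy_N=J(y)\,dz$, and put
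$$\lambda(y)=\nu(y_1\cdots y_N)-\nu(J(y))\in[-\infty,\infty).$$
This is unchanged if $z$ is replaced by coordinates on any local ring of $X$ contained in $R$.

\begin{definition}\label{defA}
The \textbf{log discrepancy} of $\nu$ on $X$ is $A(\nu)=\sup_y\lambda(y)$.
\end{definition}

This is an additive form of Temkin's K\"ahler seminorm of $dz$ \cite{Tem16}. Taking $y=z$ gives $A(\nu)\ge\nu(z_1\cdots z_N)>0$. Write $\dlog y=\dlog y_1\wedge\dots\wedge\dlog y_N$. This form equals $h\,dz$ with $\nu(h)=-\lambda(y)$, and it takes products in each $y_i$ to sums. So in Definition \ref{defA} we may restrict the $y_i$ to any subring with fraction field $K$.

When $J(y)\ne0$, we have the derivations $\theta_i=y_i\,\partial/\partial y_i$ of $K$.

\begin{lemma}\label{theta}
Suppose $J(y)\neq0$.
\begin{enumerate}
\item If $A(\nu)\le\lambda(y)+\eta$, then $\nu(\theta_ig)\ge\nu(g)-\eta$ for all $g\in K^\times$ and all $i$.
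\item If $\nu(\theta_ig)\ge\nu(g)$ for all $g\in K^\times$ and all $i$, then $A(\nu)=\lambda(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in(K^\times)^N$ we have $\dlog f=\det(\theta_if_j/f_j)\dlog y$. This gives (2). For (1), let $f$ be $y$ with $y_i$ replaced by $g$. Then $A(\nu)\geq\lambda(f)=\lambda(y)+\nu(g)-\nu(\theta_ig)$.
\end{proof}

\subsection{Two basic facts}

\begin{lemma}\label{compare}
\begin{enumerate}
\item In characteristic $0$, $A(\nu)$ is the log discrepancy of \cite{JM12}.
\item In any characteristic, $A(\nu)<\infty$ if $\nu$ is Abhyankar.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The log discrepancy of \cite[\S5]{JM12} is the supremum of $\nu(K_{Y/X})+\nu(D)$, over proper birational $Y\to X$ with $Y$ smooth and reduced simple normal crossing divisors $D$ containing the exceptional locus. Choose coordinates $y$ at the center of $\nu$ on $Y$ that include equations for the components of $D$ through it. Then $\lambda(y)\ge\nu(K_{Y/X})+\nu(D)$. Conversely, given $f\in (K^\times)^N$, choose $(Y,D)$ so that $D$ contains the zeros and poles of the $f_i$. Then $\dlog f$ is a section of $\omega_Y(D)$, so $\lambda(f)\le\nu(K_{Y/X})+\nu(D)$.

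(2) In characteristic $0$, Abhyankar valuations are quasi-monomial \cite[Proposition 2.8]{ELS03}, and these have finite log discrepancy \cite[\S5]{JM12}.

Assume the characteristic is $p>0$. The value group $\Gamma$ and the residue field of $\nu$ are finitely generated \cite[VI, \S10.3, Corollary 1]{Bou89}. Choose $y_1,\dots,y_r$ whose values form a basis of $\Gamma$, and $y_{r+1},\dots,y_N$ of value $0$ lifting a separating transcendence basis of the residue field. Consider a sum $\sum g_\alpha^py^\alpha$ with $0\le\alpha_i<p$ and $g_\alpha\in K$. Its terms of least value share the exponents $\alpha_1,\dots,\alpha_r$, as one sees in $\Gamma/p\Gamma$. They do not cancel, because the residues of $y_{r+1},\dots,y_N$ are $p$-independent. So the value of the sum is the least value of a term. Since $[K:K^p]=p^N$, it follows that $y$ is a $p$-basis of $K$, and Lemma \ref{theta}(2) applies.
\end{proof}

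\subsection{Lattices of differentials}
Our upper bounds for $A(\nu)$ come from the following observation. Let $L\supseteq K$ be a field to which $\nu$ has been extended, with valuation ring $V$. For a $V$-submodule $\Lambda\subseteq\Omega_{K/k}\otimes_KL$, set
$$A(\Lambda)=\sup\{-\nu(h): h\,dz\text{ is a wedge product of $N$ elements of }\Lambda\}.$$

\begin{lemma}\label{lattice}
If $\Lambda'=\Lambda+V\omega$, and $t\omega\in\Lambda$ for some nonzero $t\in V$, then $A(\Lambda')\le A(\Lambda)+\nu(t)$.
\end{lemma}

\begin{proof}
A wedge product of $N$ elements of $\Lambda'$ is a $V$-linear combination of wedge products in which at most one factor is $\omega$ and the others lie in $\Lambda$.
\end{proof}

\section{Test ideals and multiplier ideals}\label{sec-test}

In this section $S\subseteq R$ is a local ring of $X$ with coordinates $z$.

\subsection{Summary}
Let $\fb\subseteq S$ be a nonzero ideal and $t>0$ a rational number. We write $\tau(\fb^t)$ for the test ideal in characteristic $p>0$, and for the multiplier ideal in characteristic $0$.

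In characteristic $p$, write $h\in K$ as $\sum g_\alpha^qz^\alpha$ with $0\le\alpha_i<q$, and put $\Phi_q(h)=g_{(q-1)\mathbf 1}$. Then $\Phi_{p^r}$ is the $r$-th iterate of $\Phi_p$, and by \cite[\S2]{BMS08},
\begin{equation}\label{testideal}
\tau(\fb^t)=\bigcup_q\Phi_q\big(\fb^{\lceil tq\rceil}\big).
\end{equation}
The map $\Phi_p$ represents the Cartier operator $C$ on $N$-forms \cite[\S1.3]{BK05}. That is, $C(h\,dz)=\Phi_p(h)\,dz$, and for \emph{any} $y$ with $J(y)\ne0$,
\begin{equation}\label{cartier}
C\Big(\sum_{0\le\alpha_i<p}g_\alpha^py^\alpha\,\dlog y\Big)=g_0\dlog y.
\end{equation}

In characteristic $0$, an element $g\in S$ lies in $\tau(\fb^t)$ if and only if
\begin{equation}\label{multideal}
w(g)>t\,w(\fb)-A(w)\quad\text{for all divisorial valuations $w$ centered on }\Spec S.
\end{equation}
We will also use subadditivity: $\tau\big((h_1\cdots h_\ell)^t\big)\subseteq\prod_j\tau(h_j^t)$ on any local ring of a smooth variety (\cite{DEL00}; see also \cite[Appendix A]{JM12}).

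In both cases, the asymptotic ideals of $\nu$ on $R$ are $\tau_m=\sum_{\ell\in\mathbb N}\tau\big(\fa_{\ell m}^{1/\ell}\big)$.

\subsection{The value of a test ideal}
The next estimate is standard in characteristic $0$. In characteristic $p$, the link between log discrepancies and $p^{-1}$-linear maps is due to Cascini, Musta\c t\u a and Schwede for divisorial valuations, and was developed by Canton \cite{Can17}. We give a direct proof from Definition \ref{defA}.

\begin{proposition}\label{estimate}
We have $\nu(\tau(\fb^t))\ge t\,\nu(\fb)-A(\nu)$.
\end{proposition}

\begin{proof}
We may assume $A=A(\nu)<\infty$. In characteristic $0$, take $(Y,D)$ as in the proof of Lemma \ref{compare}(1), with $\fb\cO_Y=\cO_Y(-F)$ and $F$ supported on $D$. For $g\in\tau(\fb^t)$,
$$\nu(g)\ge\nu(\lfloor tF\rfloor)-\nu(K_{Y/X})\ge t\,\nu(\fb)-\nu(D)-\nu(K_{Y/X})\ge t\,\nu(\fb)-A.$$

In characteristic $p$, fix $\eta>0$ and choose $y$ with $\lambda(y)\ge A-\eta$. Given $h\in K^\times$, write $h\,dz=g\dlog y$ and $g=\sum g_\alpha^py^\alpha$. By \eqref{cartier},
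$$\nu(g)=\nu(h)+\lambda(y),\qquad\nu(g_0)=\nu(\Phi_ph)+\lambda(y).$$
Now $\theta_i$ multiplies $g_\alpha^py^\alpha$ by $\alpha_i$, so $g_0^p=\prod_i(1-\theta_i^{p-1})g$. Lemma \ref{theta}(1) gives $p\,\nu(g_0)\ge\nu(g)-N(p-1)\eta$. Letting $\eta\to0$, we get $p(\nu(\Phi_ph)+A)\ge\nu(h)+A$. By iteration,
$$q\big(\nu(\Phi_qh)+A\big)\ge\nu(h)+A,$$
and the result follows from \eqref{testideal}.
\end{proof}

\subsection{Subadditivity with a monomial factor}

\begin{proposition}\label{subadd}
Let $q\in\mathbb N$ be a power of $p$ in characteristic $p$, and arbitrary in characteristic $0$. Let $f,h_1,\dots,h_\ell$ be nonzero elements of $S$ with $h_1\cdots h_\ell=f^q$. Then $f$ is a finite sum of products
$$g_1\cdots g_\ell\,z^{(\alpha_1+\dots+\alpha_\ell)/q},$$
where $\alpha_j\in\{0,\dots,q-1\}^N$, $\alpha_1+\dots+\alpha_\ell\in q\mathbb Z^N$, and $g_j\in\tau\big((h_jz^{(q-1)\mathbf 1-\alpha_j})^{1/q}\big)$.
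\end{proposition}

\begin{proof}
In characteristic $p$, write $h_j=\sum_\alpha g_{j,\alpha}^qz^\alpha$. Then $g_{j,\alpha}=\Phi_q(h_jz^{(q-1)\mathbf 1-\alpha})$ lies in the required test ideal by \eqref{testideal}. Multiply these expansions, compare the coefficients of the basis element $1$ in $f^q=h_1\cdots h_\ell$, and take $q$-th roots.

In characteristic $0$, let $r=\dim S$ and $S'=S[z_1^{1/q},\dots,z_r^{1/q}]$. This is a regular local ring. It is free over $S$ with basis the $z^{\alpha/q}$, where $0\le\alpha_i<q$ for $i\le r$ and $\alpha_i=0$ for $i>r$. By subadditivity,
$$f\in\tau\big(S',(f^q)^{1/q}\big)\subseteq\prod_j\tau\big(S',h_j^{1/q}\big).$$
We again compare coefficients of $1$. It then suffices to show that if $u=\sum g_\alpha z^{\alpha/q}$ lies in $\tau(S',h^{1/q})$, with $h\in S$, then $g_\alpha\in\tau\big((hz^{(q-1)\mathbf 1-\alpha})^{1/q}\big)$.

Let $w$ be a divisorial valuation centered on $\Spec S$, and $w'$ any extension of $w$ to $\Frac S'$. The ramification formula (see the proof of \cite[Proposition 5.20]{KM98}) shows that the log discrepancy of $w'$ on $S'$ is $A(w)-(1-1/q)\,w(z_1\cdots z_r)$. Since $z_{r+1},\dots,z_N$ are units, \eqref{multideal} on $S'$ gives
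$$w'(uz^{-\alpha/q})>\tfrac1q\,w\big(hz^{(q-1)\mathbf 1-\alpha}\big)-A(w).$$
Now $g_\alpha=q^{-r}\Tr(uz^{-\alpha/q})$, so $w(g_\alpha)\geq\min_{w'}w'(uz^{-\alpha/q})$. We conclude by \eqref{multideal} on $S$.
\end{proof}

\section{Proof of Theorem \ref{thmA} and related statements}\label{sec-A}

\subsection{Proof of Theorem \ref{thmA}}
Let $S\subseteq R$ be a local ring of $X$ with coordinates $z$, and put
$$\sigma=\nu(z_1\cdots z_N),\qquad\omega=\max_i\nu(z_i),\qquad e_S=A(\nu)-\sigma+\omega.$$
Then $0\leq e_S\le A(\nu)$. We will prove that
\begin{equation}\label{local}
\fa_{m_1+\dots+m_\ell}(S)\subseteq\prod_j\fa_{m_j-e_S}(S).
\end{equation}
Taking $S=R$ gives the first inclusion of the theorem. The second is checked on stalks. At a point in the closure of the center it follows from \eqref{local}, and at other points all the stalks are unit ideals.

We may assume $m=\sum m_j>0$. Let $f\in\fa_m(S)$ be nonzero, and let $\eta>0$. For $q$ large, we can write $q=q_1+\dots+q_\ell$ with integers $q_j\ge0$ such that
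$$\frac{q_j}{q}\,m-\frac\sigma q\ge m_j-\eta\quad\text{for all }j.$$
Apply Proposition \ref{subadd} with $h_j=f^{q_j}$, and consider one of the products $g_1\cdots g_\ell z^b$ that it provides. Put $W_j=\nu(z^{\alpha_j})/q$, so that $\nu(z^b)=\sum W_j$. By Proposition \ref{estimate},
\begin{equation}\label{gj}
\nu(g_j)+W_j\ge\frac{q_j}q\,\nu(f)+\Big(1-\frac1q\Big)\sigma-A(\nu)\ge m_j-\eta+\sigma-A(\nu).
\end{equation}

Next we factor $z^b=\mu_1\cdots\mu_\ell$ into monomials with $\nu(\mu_j)\ge W_j-\omega$. List the variables occurring in $z^b$, with multiplicity. For $j=1,\dots,\ell-1$ in turn, let $\mu_j$ be the product of the longest initial segment of the remaining list whose total value is at most $W_j$, and remove that segment. Before step $j$, the remaining list has total value at least $W_j+\dots+W_\ell$. Since each entry has value at most $\omega$, we get $\nu(\mu_j)\ge W_j-\omega$. Let $\mu_\ell$ be the product of what is left; then $\nu(\mu_\ell)\ge W_\ell$.

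By \eqref{gj}, $\nu(g_j\mu_j)\ge m_j-e_S-\eta$ for every $j$. Hence $f\in\prod_j\fa_{m_j-e_S-\eta}(S)$. Taking $\eta$ small and using \eqref{discrete} proves \eqref{local}. \qed

\subsection{Proof of Theorem \ref{thmD}}
An element $r$ lies in $(\fa_m:\tau_m)$ if and only if $\nu(r)\ge m-\nu(\tau_m)$. So we must show that
$$\sup_{m\geq0}\big(m-\nu(\tau_m)\big)=A(\nu).$$
Proposition \ref{estimate} gives the inequality $\le$. For the other one, take nonzero $y_1,\dots,y_N\in R$ with $\lambda(y)>0$, and put $F=y_1\cdots y_N$ and $J=J(y)\in R$. We claim that $J\in\tau\big((F^{\ell-1})^{1/\ell}\big)$ for all $\ell\geq 2$.

In characteristic $p$, \eqref{cartier} shows that $\Phi_p$ fixes $J/F$, so $J=\Phi_q(F^{q-1}J)$. Since $(\ell-1)\lceil q/\ell\rceil\le q-1$ for large $q$, the claim follows from \eqref{testideal}. In characteristic $0$, let $w$ be a divisorial valuation centered on $\Spec R$. Then $w(J)+A(w)$ is positive, and it is at least $w(F)$ by Definition \ref{defA}. So it exceeds $(1-1/\ell)w(F)$, and the claim follows from \eqref{multideal}.

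For $m=(1-1/\ell)\nu(F)$ we have $F^{\ell-1}\in\fa_{\ell m}$, hence $J\in\tau_m$. Thus
$$m-\nu(\tau_m)\ge(1-1/\ell)\nu(F)-\nu(J),$$
and the right side tends to $\lambda(y)$ as $\ell\to\infty$. \qed

\subsection{Proof of Corollary \ref{corE}}
Let $m>e(\nu)$, so that $\fa_{\ell m}\subseteq\fm^\ell$ for all $\ell$. Applying this to $f^r$ gives $r\ord_\fm(f)\ge\lfloor r\nu(f)/m\rfloor$. Let $r\to\infty$, and then let $m$ decrease to $e(\nu)$. This proves the first inequality. The second holds because $w(f)\ge w(\fm)\ord_\fm(f)$, and the last assertion follows from Theorem \ref{thmA}. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec-B}

Assume $n=2$. Choose coordinates $x,y,z_3,\dots,z_N$ on $R$ with $\nu(x)=\nu(\fm)$. For $h\in R$, let $o(h)$ be the order of $h$ in the discrete valuation ring $R/(x)$. For integers $d\ge0$, define
$$v(d)=\sup\{\nu(h):h\in R,\ o(h)\le d\},\qquad\gamma=\sup_{d\ge1}\big(v(d)-v(d-1)\big).$$
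Here $v(0)=0$, and we set $\gamma=\infty$ if some $v(d)$ is infinite. We will show that
\begin{equation}\label{chain}
A(\nu)-\nu(x)\le\gamma\le e(\nu).
\end{equation}
Together with Theorem \ref{thmA}, this gives $e(\nu)=A(\nu)-\nu(\fm)$. The last assertion of Theorem \ref{thmB} follows, since uniform approximation on $X$ implies it on $R$, and holds on $X$ when $A(\nu)<\infty$ by Theorem \ref{thmA}.

\subsection{A shift bounds the gaps}
Let $e$ be a shift, $d\geq1$, and $o(h)\le d$. For $\ell\ge2$ put $m=(1-1/\ell)\nu(h)$. Then
$$h^{\ell-1}\in\fa_{\ell m}\subseteq\fa_{m-e}^\ell\qquad\text{and}\qquad o(h^{\ell-1})<\ell d.$$
So some $g\in\fa_{m-e}$ has $o(g)\le d-1$, and therefore $v(d-1)\ge m-e$. Letting $\ell\to\infty$ gives $v(d)\le v(d-1)+e$. This proves $\gamma\le e(\nu)$.

\subsection{Extremal polynomials}
From now on we assume $\gamma<\infty$. Since $\nu(\fm^j)\to\infty$, the function $\nu$ extends by continuity to $\widehat R$, a priori with values in $[0,\infty]$. A nonzero element of $\widehat R$ has the form $x^rh$ with $d=o(h)<\infty$. Close approximations to $h$ in $R$ also have order $d$ modulo $x$, so $\nu(h)\le v(d)$. Thus $\nu$ is a valuation on $\widehat R$. Computing $v(d)$ in $\widehat R$ gives the same number, and the supremum is attained by \eqref{discrete}.

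Let $\kappa\subseteq\widehat R$ be the coefficient field containing $k(z_3,\dots,z_N)$. Then $\widehat R=O[[y]]$ with $O=\kappa[[x]]$. By Weierstrass preparation, $v(d)$ is the largest value of a monic polynomial of degree $d$ in $O[y]$, and $v$ is strictly increasing. Choose such a polynomial $P_d$ of value $v(d)$, with $P_0=1$.

Call a family of nonzero elements of $O[y]$ \emph{orthogonal} if the value of each $O$-linear combination is the least value of its terms. Equivalently, the initial forms in the domain $\gr_\nu O[y]$ are linearly independent over the field $Q=\Frac(\gr_\nu O)$.

\begin{lemma}\label{orth}
The family $(P_d)_{d\ge0}$ is orthogonal.
\end{lemma}

\begin{proof}
It is enough to treat a sum $\sum a_jP_j$ whose nonzero terms all have the same value $m$. Let $d$ be the largest index that occurs. Since $v$ is increasing, $\nu(a_j)\ge\nu(a_d)$, so $a_j/a_d\in O$ for all $j$. The sum is therefore $a_d$ times a monic polynomial of degree $d$, and its value is at most $\nu(a_d)+v(d)=m$.
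\end{proof}

The next lemma is a form of MacLane's theory of key polynomials \cite{Mac36}. We include the short proof.

\begin{lemma}\label{key}
There is a finite or infinite sequence of integers $d_1=1$, $d_{i+1}=s_id_i$, with $s_i\geq2$, for which the following holds. Put $\varphi_i=P_{d_i}$, and if the sequence ends at $d_i$, put $s_i=\infty$. Then the \emph{standard monomials}
$$\prod_i\varphi_i^{a_i},\qquad0\le a_i<s_i,$$
form an orthogonal $O$-basis of $O[y]$. There is one of each degree $d$, and its value is $v(d)$.
\end{lemma}

\begin{proof}
Let $L(d)\subseteq\Frac(\gr_\nu O[y])$ be the $Q$-span of the initial forms of polynomials of degree less than $d$. By Lemma \ref{orth}, it has the basis $\ini(P_0),\dots,\ini(P_{d-1})$.

Suppose inductively that $L(d_i)$ is a field, and that the initial forms of the standard monomials in $\varphi_1,\dots,\varphi_{i-1}$ form a basis of it. This holds for $i=1$, as $L(1)=Q$. Let $s_i$ be the degree of $\ini(\varphi_i)$ over $L(d_i)$; it is at least $2$ by Lemma \ref{orth}. The initial forms of the standard monomials in $\varphi_1,\dots,\varphi_i$ are then linearly independent over $Q$. If $s_i=\infty$, we stop. Otherwise there are $d_{i+1}=s_id_i$ of them, and they lie in $L(d_{i+1})$. So they form a basis, and $L(d_{i+1})=L(d_i)[\ini(\varphi_i)]$ is a field.

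The standard monomials are monic, with exactly one in each degree, so they form an $O$-basis. By orthogonality, no monic polynomial of degree $d$ has larger value than the standard monomial of degree $d$.
\end{proof}

Put $\beta_i=\nu(\varphi_i)$ and $\eps_i=\beta_{i+1}-s_i\beta_i$. We have $\eps_i\ge0$, because $\varphi_i^{s_i}$ is monic of degree $d_{i+1}$. The standard monomial of degree $d_i-1$ is $\prod_{j<i}\varphi_j^{s_j-1}$. Hence
\begin{equation}\label{gaps}
\beta_1+\sum_{j<i}\eps_j=\beta_i-\sum_{j<i}(s_j-1)\beta_j=v(d_i)-v(d_i-1)\le\gamma.
\end{equation}

\subsection{The gaps bound the log discrepancy}
What follows is a characteristic-free version of the computation of thinness from key polynomials in \cite{FJ04}; compare also \cite{Mae26}.

Let $L=\Frac\widehat R$, with valuation ring $V$. The differential of $R$ extends continuously to $\widehat R$, and so to a derivation $L\to\Omega_{K/k}\otimes_KL$. Let $\Lambda_i$ be the $V$-span of
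$$\dlog x,\quad\dlog z_3,\dots,\dlog z_N,\quad\dlog\varphi_1,\dots,\dlog\varphi_i.$$
For $a\in O$, the form $da$ is an $O$-combination of $dx,dz_3,\dots,dz_N$. Since $\varphi_1-y\in O$, it follows that $A(\Lambda_1)=\nu(x)+\beta_1$. Writing a nonzero $a\in O$ as a unit times a power of $x$, we also see that $\dlog a\in\Lambda_1$. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $h$ is an $O$-combination of monomials in $\varphi_1,\dots,\varphi_i$, and every term has value at least $\nu(g)$, then $dh\in g\Lambda_i$.
\end{itemize}

The polynomial $\varphi_{i+1}-\varphi_i^{s_i}$ has degree less than $d_{i+1}$ and value at least $s_i\beta_i$. By Lemma \ref{key} and $(*)$, we get $d\varphi_{i+1}\in\varphi_i^{s_i}\Lambda_i$. So $t\dlog\varphi_{i+1}\in\Lambda_i$ for the element $t=\varphi_{i+1}/\varphi_i^{s_i}$, which has value $\eps_i$. Lemma \ref{lattice} and \eqref{gaps} now give
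$$A(\Lambda_i)\le\nu(x)+\beta_1+\sum_{j<i}\eps_j\le\nu(x)+\gamma.$$

Finally, let $f_1,\dots,f_N\in R$ have nonzero Jacobian. Replacing them by sufficiently close elements of $O[y]$ changes neither their values nor the value of their Jacobian. By Lemma \ref{key} and $(*)$, all the $\dlog f_j$ then lie in some $\Lambda_i$. Thus $\lambda(f)\le\nu(x)+\gamma$. This proves \eqref{chain}, and with it Theorem \ref{thmB}. \qed

\section{Proof of Theorem \ref{thmC}}\label{sec-C}

\subsection{A family of valuations}
Let $P=k[u_1,u_2,\dots]$, graded by giving $u_i$ a rational weight $\beta_i$. For nonzero $h\in P$, let $\wt h$ be the least weight of a monomial of $h$. The \emph{initial part} of $h$ is the sum of its terms of that weight.

\begin{setup}\label{setup}
Let $n\ge2$, $\beta_1=\dots=\beta_{n-1}=1$ and $\beta_n>1$. For each $i\ge n$, suppose that:
\begin{enumerate}
\item the denominator of $\beta_i$ is a prime $s_i$, different from the characteristic of $k$ and from $s_n,\dots,s_{i-1}$;
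\item $c_i\in k[u_1,\dots,u_{i-1}]$ is homogeneous of integer weight, and is a nonzerodivisor on $D_i/(u_1)$, where $D_i=k[u_1,\dots,u_{i-1}]/(g_n,\dots,g_{i-1})$;
\item $g_i=c_iu_i^{s_i}-u_1^{M_i}$, where $M_i=\wt c_i+s_i\beta_i$;
\item $\beta_{i+1}=M_i+\eps_i$ with $\eps_i>0$.
\end{enumerate}
\end{setup}

Note that $g_i$ is homogeneous of weight $M_i$, and that $\beta_{i+1}\geq2\beta_i$ for $i\geq n$. So only finitely many monomials have weight below a given bound.

\begin{lemma}\label{domain}
Each $D_i$ is a Cohen--Macaulay domain of dimension $n-1$, and $D_i\subseteq D_{i+1}$. In particular, $g_n,g_{n+1},\dots$ is a regular sequence, and $D=P/(g_n,g_{n+1},\dots)$ is a domain in which all $u_i$ and $c_i$ are nonzero.
\end{lemma}

\begin{proof}
The ring $D_n$ is a polynomial ring. Assume $D_i$ is as stated, with $u_1\neq0$. By (2), $g_i$ is a nonzerodivisor on $D_i[u_i]/(u_1)$. Therefore $u_1$ is a nonzerodivisor on $D_{i+1}=D_i[u_i]/(g_i)$. Inverting $u_1$ also inverts $c_i$, so
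$$D_{i+1}\subseteq D_i[1/u_1c_i][u_i]/(u_i^{s_i}-u_1^{M_i}/c_i)\subseteq\Frac(D_i)[u_i]/(u_i^{s_i}-u_1^{M_i}/c_i).$$
The least weight defines a valuation on $\Frac(D_i)$ with values in $\sum_{j<i}\mathbb Z\beta_j$. This group does not contain $\beta_i$, and $u_1^{M_i}/c_i$ has value $s_i\beta_i$. So $u_1^{M_i}/c_i$ is not an $s_i$-th power. As $s_i$ is prime, the ring on the right is a field. Thus $D_{i+1}$ is a domain containing $D_i$, and it is a complete intersection of dimension $n-1$. Finally, $c_iu_i^{s_i}=u_1^{M_i}\neq0$ in $D_{i+1}$.
\end{proof}

Define a surjection $\pi\colon P\to k[x_1,\dots,x_n]$, $u_i\mapsto U_i$, by
$$U_i=x_i\quad(i\le n),\qquad U_{i+1}=g_i(U_1,\dots,U_i)\quad(i\ge n).$$
Its kernel is generated by the $g_i-u_{i+1}$. Let $F_m$ be the image of the ideal spanned by the monomials of weight at least $m$, and put $\nu(f)=\sup\{m:f\in F_m\}$.

\begin{lemma}\label{valuation}
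For nonzero $h\in P$, we have $\nu(\pi h)=\wt h$ if and only if the initial part of $h$ is nonzero in $D$.

If $\bigcap_mF_m=0$, then $\nu$ defines a non-Abhyankar valuation centered at the origin of $\mathbb A^n_k$, with $\nu(\fm)=1$, $\nu(U_i)=\beta_i$, $\fa_m=F_mR$, and
\begin{equation}\label{Aformula}
A(\nu)=n-1+\beta_n+\sum_{i\ge n}\eps_i.
\end{equation}
\end{lemma}

\begin{proof}
If the initial part of $h$ lies in $(g_n,g_{n+1},\dots)$, then replacing each $g_i$ by $u_{i+1}$ raises the weight without changing $\pi h$.

For the converse, it suffices to show that every nonzero $h\in\ker\pi$ has its initial part in that ideal. Write $h=\sum a_i(g_i-u_{i+1})$ with $t=\min(\wt a_i+M_i)$ as large as possible, and let $a_i'$ be the part of $a_i$ of weight $t-M_i$. If $t<\wt h$, then $\sum a_i'g_i=0$. Since the $g_i$ form a regular sequence, $a_i'=\sum_jb_{ij}g_j$ for an alternating matrix $(b_{ij})$ with $b_{ij}$ homogeneous of weight $t-M_i-M_j$. Replacing $a_i$ by $a_i-\sum_jb_{ij}(g_j-u_{j+1})$ then increases $t$, a contradiction. So $t=\wt h$, and the initial part of $h$ is $\sum a_i'g_i$.

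Now assume $\bigcap F_m=0$. Every nonzero polynomial $f$ equals $\pi h$ for some $h$ with $\wt h=\nu(f)$. Since $D$ is a domain, $\nu$ is a valuation with $\nu(U_i)=\beta_i$. It is centered at the origin, and $\fa_m=F_mR$. Its value group is not finitely generated, so it is not Abhyankar.

Let $V$ be the valuation ring, and $\Lambda_i$ the $V$-span of $\dlog U_1,\dots,\dlog U_i$. Then $A(\Lambda_n)=n-1+\beta_n$, and $dU_{i+1}\in x_1^{M_i}\Lambda_i$ for $i\ge n$. Lemma \ref{lattice} gives $A(\Lambda_{i+1})\le A(\Lambda_i)+\eps_i$. Writing $f=\pi h$ as above shows that $\dlog f\in\Lambda_i$ for large $i$. This proves the inequality $\le$ in \eqref{Aformula}.

For the reverse inequality, put $\partial=\partial/\partial x_n$ and $\delta_i=\beta_i-\nu(\partial U_i)$, so that $\delta_n=\beta_n$. We show by induction that $\delta_{i+1}=\delta_i+\eps_i$. In the chain rule
$$\partial U_{i+1}=\sum_{j=n}^i\pi\Big(\frac{\partial g_i}{\partial u_j}\Big)\,\partial U_j,$$
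the $j$-th term has value at least $M_i-\delta_j$. Equality holds for $j=i$, because $s_ic_iu_i^{s_i-1}\neq0$ in $D$. By induction $\delta_j<\delta_i$ for $j<i$, so $\nu(\partial U_{i+1})=M_i-\delta_i$, as required. Finally, $A(\nu)\ge\lambda(x_1,\dots,x_{n-1},U_i)=n-1+\delta_i$ for all $i\geq n$.
\end{proof}

\subsection{Choice of the equations}
Let $n\ge3$ and $A\in(n,\infty]$. Fix real numbers $b$ and $\eps$ with
$$0<\eps\le1/7,\qquad1<b<b+8\eps<A-n+1.$$

\begin{lemma}\label{choice}
The data in Setup \ref{setup} can be chosen so that $b<\beta_n<b+\eps$, all $\eps_i\le\eps$, the right side of \eqref{Aformula} equals $A$, and the following holds for all $i\geq n$.
\begin{itemize}
\item[$(\dagger)$] For every monomial $\mu$ of $g_i$ there is $B\in[0,M_i]$ such that, for each real $t\in[B,B+\beta_i]$, some divisor of $\mu$ has weight in $[t,t+1]$.
\end{itemize}
\end{lemma}

\begin{proof}
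We choose $\beta_n,c_n,\beta_{n+1},c_{n+1},\dots$ in this order. We require $\beta_n\in(b,b+\eps)$, and for $i\geq n$,
$$\eps_i\in(r_i/3,r_i/2),\qquad\text{where }r_i=\min\Big\{\eps,\ A-(n-1)-\beta_n-\sum_{n\le j<i}\eps_j\Big\}.$$
Then every $r_i$ is positive, and the right side of \eqref{Aformula} is $A$. So each $\beta_i$ has to be picked from a given nonempty open interval.

Take an irrational number $\theta$ in that interval. For $j<i$, the ratio $\theta/\beta_j$ is irrational. Hence there is $H\in\mathbb N$ such that, for each $j<i$, the numbers $0,\theta,\dots,H\theta$ meet every closed interval of length $1/2$ modulo $\beta_j$. Choose a sufficiently large prime $s_i>H$, and a fraction $\beta_i$ in the given interval with denominator $s_i$ and $H|\beta_i-\theta|\le1/4$. Then
\begin{equation}\label{dense}
0,\beta_i,\dots,s_i\beta_i\ \text{ meet every closed interval of length $1$ modulo $\beta_j$, for all }j<i.
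\end{equation}

By Lemma \ref{domain}, the graded ring $D_i/(u_1)$ is Cohen--Macaulay of dimension $n-2$, which is positive. (This is the only place where we need $n\ge3$.) By homogeneous prime avoidance, it has a homogeneous nonzerodivisor of positive weight. Let $c_i$ be a power of a homogeneous lift of it, such that $\wt c_i$ is an integer and
$$\wt c_i\ge(i-1)(s_i\beta_i+\beta_i+1).$$

It remains to check $(\dagger)$. For $\mu=u_1^{M_i}$, take $B=0$. Any other monomial $\mu$ of $g_i$ is divisible by $u_j^ru_i^{s_i}$, for some $j<i$ and some $r$ with $r\beta_j\ge s_i\beta_i+\beta_i+1$. Take $B=s_i\beta_i$, and let $t\in[B,B+\beta_i]$. By \eqref{dense}, there are integers $a\in[0,s_i]$ and $a'$ with $a\beta_i+a'\beta_j\in[t,t+1]$. We have $a'\ge0$ because $a\beta_i\le t$, and $a'\le r$ because $a'\beta_j\le t+1\leq r\beta_j$. So $u_j^{a'}u_i^a$ is the required divisor.
\end{proof}

\subsection{Cutting monomials}

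\begin{proposition}\label{cut}
Choose the data as in Lemma \ref{choice}, and put $e=\beta_n+7\eps$. Then $F_{\ell m}\subseteq F_{m-e}^\ell$ for all $m\ge0$ and $\ell\in\mathbb N$.
\end{proposition}

\begin{proof}
We may assume $T=m-e>0$. To \emph{expand} a factor $u_{i+1}$ of a monomial, where $i\ge n$, is to replace it by $g_i$. This does not change the image under $\pi$, and it produces a linear combination of monomials whose weight is smaller by $\eps_i\le\eps$. Call a monomial \emph{small} if it involves no $u_i$ with $i>n$ and $\beta_i>T$.

\smallskip
\emph{Step 1: $F_{\ell m}$ is spanned by images of small monomials of weight at least $\ell(T+\beta_n+3\eps)$.}

Start with a monomial of weight at least $\ell m$ that is not small. Expand all occurrences of its last variable, then all occurrences of the preceding variable, and so on, until only small monomials remain. Expanding all occurrences of $u_i$ multiplies the weight by at least $1-\eps/\beta_i$. Let $\beta$ be the least $\beta_i$ with $i>n$ and $\beta_i>T$. Since the weights at least double at each step, the total factor is at least $1-2\eps/\beta$. Now $\beta>T$ and $\beta\ge2\beta_n\ge e$, so $m\le2\beta$. The final weight is therefore at least $\ell(m-4\eps)=\ell(T+\beta_n+3\eps)$.

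\smallskip
\emph{Step 2: Modulo $\ker\pi$, a small monomial $\mu$ with $\wt\mu\ge2T+3\eps$ is a linear combination of products $\mu'\mu''$ of small monomials such that}
$$T\le\wt\mu'\le T+\beta_n,\qquad\wt\mu'+\wt\mu''\ge\wt\mu-3\eps.$$

If $\mu$ involves only $u_1,\dots,u_n$, list its variables with multiplicity, and let $\mu'$ be the product of the shortest initial segment of weight at least $T$.

Otherwise, let $u_{i+1}$ be the last variable of $\mu$. Then $i\ge n$ and $M_i<\beta_{i+1}\le T$. Expand three occurrences of $u_{i+1}$, or all of them if there are fewer than three. Each resulting monomial is small, and has the form
$$\mu_1\mu_2,\qquad\mu_2=\mu_0u_{i+1}^r.$$
Here $\mu_1$ is the monomial of $g_i$ coming from the first expansion, and $\mu_0$ involves only $u_1,\dots,u_i$. Moreover, either $r=0$, or $\wt\mu_0\ge2M_i\ge\beta_{i+1}$.

For each $t'\in[0,\wt\mu_2]$, some divisor of $\mu_2$ has weight in $[t'-\beta_i,t']$. Indeed, first take as many of the $r$ factors $u_{i+1}$ as possible without exceeding $t'$. The remaining deficit is at most $\wt\mu_0$. It can be filled to within $\beta_i$ by variables of $\mu_0$, since these have weight at most $\beta_i$.

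Let $B$ be the number given by $(\dagger)$ for $\mu_1$. We have $B\le M_i\le T$ and
$$\wt\mu_2\ge\wt\mu-3\eps-M_i\ge T.$$
So we may take $t'=T-B$, and we obtain a divisor $\mu_2'$ of $\mu_2$ with $T-\wt\mu_2'\in[B,B+\beta_i]$. By $(\dagger)$, there is a divisor $\mu_1'$ of $\mu_1$ with $\wt(\mu_1'\mu_2')\in[T,T+1]$. Take $\mu'=\mu_1'\mu_2'$ and $\mu''=\mu_1\mu_2/\mu'$.

\smallskip
\emph{Step 3: A small monomial of weight at least $j(T+\beta_n+3\eps)$ maps into $F_T^j$.}

This is clear for $j=1$. For $j\ge2$, apply Step 2. Then $\pi\mu'\in F_T$ and $\wt\mu''\ge(j-1)(T+\beta_n+3\eps)$, so we conclude by induction. Steps 1 and 3 prove the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmC}}]
Choose the data as in Lemma \ref{choice}. For $m>e$, Proposition \ref{cut} gives $F_{\ell m}\subseteq(x_1,\dots,x_n)^\ell$ for all $\ell$. Hence $\bigcap F_m=0$. By Lemma \ref{valuation}, $\nu$ is a non-Abhyankar valuation centered at the origin, with $\nu(\fm)=1$ and $A(\nu)=A$. Corollary \ref{corE} applied to $x_n$, together with Proposition \ref{cut}, gives
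$$b<\beta_n=\nu(x_n)\le e(\nu)\le\beta_n+7\eps<b+8\eps.$$
Since $b\in(1,A-n+1)$ is arbitrary and $\eps$ is as small as we like, the theorem follows.
\end{proof}

\subsection{Examples}\label{examples}
\begin{enumerate}
\item Let $\nu$ be the monomial valuation on $k[x_1,\dots,x_n]$ with weights $0<w_1\le\dots\le w_n$. Lemma \ref{theta}(2) gives $A(\nu)=\sum w_i$. So $e(\nu)\le w_n$ by Theorem \ref{thmA}, and $e(\nu)\ge w_n$ by Corollary \ref{corE}. The bound in Theorem \ref{thmA} is thus attained. The weights $(1,\dots,1,A-n+1)$ give the right endpoint of the interval in Theorem \ref{thmC}, for every finite $A$.

\item In Setup \ref{setup}, take $n=2$, all $c_i=1$, $\beta_2=1+1/s_2$ and $\eps_i=1/s_{i+1}$. Here $s_2,s_3,\dots$ are any distinct primes other than the characteristic. Valuations of this kind appear in \cite[\S3]{ELS03}. The polynomial $U_i$ is monic in $x_2$ of degree $d_i=s_2\cdots s_{i-1}$. So the products $x_1^a\prod U_i^{a_i}$ with $0\leq a_i<s_i$ form a $k$-basis of $k[x_1,x_2]$. Their weights are distinct, hence $\bigcap F_m=0$ by the first part of Lemma \ref{valuation}. By \eqref{Aformula} and Theorem \ref{thmB},
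$$e(\nu)=1+\sum_{i\geq2}\frac1{s_i}.$$
Thus this non-Abhyankar valuation satisfies \eqref{UA} for some $e$ exactly when the series converges. On the other hand, the lowest degree form of $U_i$ is $x_2^{d_i}$, and $\beta_i<2d_i$. It follows that $\nu\le2\ord_\fm$ for every choice of the $s_i$. Taking all admissible primes shows that Izumi's inequality does not imply uniform approximation.
\end{enumerate}

We leave one question open. Proposition \ref{cut} concerns equal exponents, as in \eqref{UA}, while Theorem \ref{thmA} allows unequal ones. We do not know whether, for $n\ge3$, the existence of $e$ with $\fa_{m_1+\dots+m_\ell}\subseteq\prod_j\fa_{m_j-e}$ for all $m_1,\dots,m_\ell$ forces $A(\nu)<\infty$.

\end{document}
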